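\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=1in]{geometry}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem*{assumption}{Assumption}
\newtheorem*{definition}{Definition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\begin{document}

\title[Locally Private Estimation of Time Series]{Locally Private Estimation of Stationary Time Series with Arbitrary Interaction}
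\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Local differential privacy at level $\eps\le1$ reduces the effective size of an independent sample from $T$ to $T\eps^2$. We determine the effective size of one trajectory of a stationary process when the data holders may interact in any way. For finite hidden Markov models with positive transitions it is $T\eps^{2k}$, where $k$ is the least number of observations whose joint law is sensitive to the parameter. For an $n$-dimensional Gaussian series, the minimax risk for $p$ autocovariance matrices has order $\min\{n,pn^4/(T\eps^4)\}$. Non-interactive protocols attain both rates, so interaction gains at most a constant factor. In the Gaussian case we also find the sharp rates for the spectral density, for large $\eps$, and for a trusted curator under concentrated privacy.
\end{abstract}

\maketitle

\section{Introduction}

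Many confidential data sets consist of dependent records. Successive transactions in a market, admissions to a hospital and answers to a rolling survey come from different people, and the dependence between them is often the object of the analysis. Hidden Markov models and stationary Gaussian processes are two standard descriptions of such data.

Differential privacy \citep{DMNS2006} limits what a statistical release can reveal about one record. In its local form, which goes back to \citet{W1965}, each person randomizes their own record before anyone else sees it. The statistical cost is well understood for independent records. For dependent records two basic questions have remained open: what determines the effective sample size, and whether it can be raised by letting each person react to what the others have published.

\subsection{Our Contributions}

We answer both questions for the two families of models just mentioned. Our lower bounds allow people to speak many times, in an order chosen adaptively.

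For a finite hidden Markov model with positive transition probabilities, let $k$ be the least number of observations whose joint law has a nonzero derivative in the parameter. Theorem \ref{thm:hmm} shows that the largest attainable Fisher information has order $T\eps^{2k}$, and that its inverse is the local minimax risk. Every value of $k$ occurs. A binary series driven by two hidden regimes already has effective sample size $T\eps^6$.

For stationary Gaussian vectors, Theorem \ref{thm:gauss} gives the minimax risk for the autocovariances up to universal constants, jointly in the sample size, the dimension, the number of lags and the privacy level. It treats both the local model and a trusted curator. Corollary \ref{cor:spec} gives the corresponding rates for the spectral density matrix.

The main step is to write the derivative of an expectation as a sum of mixed differences of order $k$. Local privacy makes each mixed difference of size $\eps^k$. Differences on disjoint sets of people contribute orthogonal terms, however much those people interact.

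\subsection{Literature review}

For independent data, \citet{DJW2018} established the factor $\eps^2$, \citet{DR2024} developed a local minimax theory, and \citet{BCO2020} bounded the Fisher information. Fully interactive protocols were studied by \citet{DR2019} and \citet{JMNR2019}. Interaction does improve some minimax rates, as \citet{BRS2023} showed for the quadratic functional of a density. \citet{AG2025} found a factor $\eps^2$ per component for independent vectors whose components are privatized separately. Related phenomena occur outside privacy. Interaction does not help in estimating a correlation under communication constraints \citep{HLPS2019}, and the first informative moment governs orbit estimation in strong noise \citep{APS2018}.

The closest work concerns scalar Gaussian series.\footnote{The three papers in this paragraph are cited and summarized from memory, and their current versions may differ. No proof below depends on them.} \citet{K2024} estimated the spectral density with effective sample size $T\eps^4$, up to logarithms. \citet{BKK2025} proved that $T\eps^4$ is optimal for one autocovariance among non-interactive mechanisms. They also proposed interactive mechanisms, for which they report pointwise rates in terms of $T\eps^2$. \citet{IR2026} obtained matching bounds in terms of $T\eps^4$ over Sobolev classes. To our knowledge, these lower bounds do not cover fully interactive protocols, vector series or hidden Markov models. Theorem \ref{thm:gauss} shows that a gain from $T\eps^4$ to $T\eps^2$ for an autocovariance cannot hold uniformly in $\eps$.

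Several tools below are borrowed. The product form of the likelihood of a transcript is the rectangle property from communication complexity. Expanding a covariance by replacing one coordinate at a time follows \citet{C2008}, who treats independent variables. We also use the identity of \citet{P1954}, the arcsine law \citep{VM1966} and the van Trees inequality \citep{GL1995}. Our bound for a trusted curator is in the spirit of the tracing arguments of \citet{CWZ2021} for independent samples.

\subsection{Organization of the Paper}

Section \ref{S:model} describes the protocols and the processes, and Section \ref{S:examples} gives examples. Section \ref{S:bounds} states the results, and Section \ref{S:discussion} comments on their scope. Appendix \ref{A:main} proves them, using auxiliary results from Appendix \ref{A:aux}.

\subsection{Notation}

We write $|\cdot|$ for the Euclidean norm of a vector, the Frobenius norm of a matrix and the cardinality of a set. The operator norm is $\|\cdot\|$, the supremum norm is $\|\cdot\|_\infty$, and a prime denotes transposition. Let $[T]=\{1,\dots,T\}$, $\y=(y_1,\dots,y_T)$ and $y_A=(y_t)_{t\in A}$. The positive constants $c,C$ may change from line to line, and $a\asymp b$ means $cb\le a\le Cb$. Constants never depend on $T$, $\eps$ or the protocol.

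\section{Model setup and Assumptions}\label{S:model}

Person $t\in[T]$ holds the observation $y_t$ of a stationary process. The statistician sees only a transcript $Z$, generated from $\y$ by a known random mechanism. Each result below names the assumptions it uses.

\begin{assumption}[A1]
Given $\y$, the transcript has density $\prod_{t=1}^Tq_t(z,y_t)$ with respect to a $\sigma$-finite measure. The functions $q_t$ are positive and jointly measurable, and $q_t(z,a)\le e^\eps q_t(z,b)$ for all $t,z,a,b$.
\end{assumption}

\begin{assumption}[A2]
The observations are $y_t=g(x_t)\in\Y$, where $g$ is a fixed map between finite sets and $\{x_t\}$ is a stationary Markov chain of order $r\ge1$. Its transition probabilities are positive and continuously differentiable functions of a parameter $\theta$ in an open interval $\Theta$.
\end{assumption}

\begin{assumption}[A3]
The process $\{y_t\}$ is centered, stationary and Gaussian, with values in $\R^n$ and autocovariances $\Gamma_h=\E y_ty_{t-h}'$. It has a spectral density $f(\omega)=\sum_{h\in\Z}\Gamma_he^{-\ii h\omega}$ whose eigenvalues lie in $[1/2,2]$.
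\end{assumption}

\begin{assumption}[A4]
If two data sets differ at one date, the R\'enyi divergence of order $\alpha$ between the two conditional laws of $Z$ is at most $\alpha\eps^2/2$, for every $\alpha>1$.
\end{assumption}

Assumption (A1) describes local privacy with arbitrary interaction. In each round a speaker is chosen from the earlier messages and public randomness. The speaker publishes a message whose density depends on that history and on their own observation. Multiplying these densities and grouping the factors by speaker gives the product in (A1). The inequality then says that the whole transcript is $\eps$-differentially private for each person. A protocol is non-interactive if everyone sends one message without seeing the others.

Assumption (A2) includes hidden Markov models, with $x_t$ the pair formed by the hidden state and the observation. A model with several parameters can be studied along any smooth curve. The following number will determine the cost of privacy.

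\begin{definition}[Identification order]
Under (A2), $k(\theta)$ is the least cardinality of a finite set $A\subset\Z$ such that $\partial_\theta\Pr_\theta(y_A=a)\ne0$ for some $a\in\Y^A$.
\end{definition}

The dates in $A$ need not be consecutive. If there is no such set, we put $k(\theta)=\infty$, and the raw data already have zero Fisher information.

Assumption (A3) allows the dimension $n$ to grow with $T$, and it does not require the autocovariances to be summable. Assumption (A4) is $(\eps^2/2)$-zero-concentrated differential privacy, and it describes a trusted curator who sees all of $\y$. It is satisfied by every $\eps$-differentially private release. It is also satisfied by adding $N(0,D^2\eps^{-2}I)$ noise to a statistic that moves by at most $D$ in Euclidean norm when one date is changed \citep{BS2016}.

\section{Examples}\label{S:examples}

The first three examples satisfy (A2) and illustrate the identification order. The last one satisfies (A3).

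\begin{example}[Marginals and persistence]
If the law of $y_t$ has a nonzero derivative, then $k(\theta)=1$, as for independent data. Now let $\{y_t\}$ be a binary Markov chain that changes state with probability $\theta$. Its marginal law is uniform, so $k(\theta)=2$.
\end{example}

\begin{example}[Two hidden regimes]\label{ex:regime}
Fix $0<\lambda<1$ and let $1/4<\theta<3/4$. A regime $\chi_t\in\{0,1\}$ keeps its value with probability $\lambda$, and is otherwise redrawn from the Bernoulli$(\theta)$ law. Put $s_t=(\chi_t-\theta)/\sqrt{\theta(1-\theta)}$. Given the regimes, let the $y_t$ be independent Bernoulli$(1/2+s_t/4)$ variables. Then $\E y_t=1/2$ and $\Cov(y_0,y_h)=\lambda^h/16$ for $h\ge1$, so the law of every pair is free of $\theta$. On the other hand,
\[
\E\prod_{t=0}^2\Big(y_t-\frac12\Big)=\frac{\lambda^2}{64}\,\frac{1-2\theta}{\sqrt{\theta(1-\theta)}}
\]
has a nonzero derivative. Hence $k(\theta)=3$ for all $\theta$.
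\end{example}

\begin{example}[Every order occurs]\label{ex:all}
Let $k\ge2$ and $|\theta|<1$, and let $\chi_t$ be independent fair bits. Call $t$ marked if $(\chi_{t-k+1},\dots,\chi_t)=(0,\dots,0,1)$. At an unmarked date, $y_t$ is a fresh fair sign. At a marked date it is a sign with conditional mean $\theta y_{t-1}\cdots y_{t-k+1}$. The windows of length $k$ ending at marked dates are disjoint. Therefore any $k-1$ observations are independent fair signs, while $\E y_1\cdots y_k=2^{-k}\theta$. Thus $k(\theta)=k$ for all $\theta$.
\end{example}

\begin{example}[Vector autoregression]
Let $y_t=\sum_{j\ge1}B_jy_{t-j}+e_t$, with independent $N(0,I_n)$ innovations and $\sum_j\|B_j\|\le1/4$. The eigenvalues of $f$ lie in $[16/25,16/9]$, so (A3) holds.
\end{example}

\section{Information and estimation bounds}\label{S:bounds}

The score of an interactive transcript is hard to compute. We use the following substitute.

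\begin{definition}[Representer]
A representer at $\theta$ is a random variable or vector $S$, defined jointly with $Z$, such that $\nabla_\theta\E_\theta\psi(Z)=\E_\theta[\psi(Z)S]$ for all bounded measurable $\psi$.
\end{definition}

The score of $Z$ is $\E_\theta[S\mid Z]$. Hence the Fisher information $I_Z(\theta)$, or its trace for a vector parameter, is at most $\E_\theta|S|^2$.

\subsection{Hidden Markov models}

Fix a symbol $o\in\Y$. For $\phi:\Y^T\to\R$, put
\[
D_{t,a}\phi(\y)=\phi(\y^{t\to a})-\phi(\y^{t\to o}),
\]
where $\y^{t\to a}$ is $\y$ with its coordinate $t$ replaced by $a$. Operators at different dates commute, and $D_{t,a}D_{t,b}=0$. For $A\subset[T]$ and $a\in(\Y\setminus\{o\})^A$, let $D_{A,a}=\prod_{t\in A}D_{t,a_t}$. Sums over $a$ run over this set.

\begin{lemma}[Expansion in mixed differences]\label{l:expansion}
Suppose (A2) holds. Let $K\subset\Theta$ be compact, $k\ge1$ and $T>r$. For each $\theta\in K$ there are numbers $c_{A,a}$ and functions $F_{A,a}$ of $\x=(x_1,\dots,x_T)$ such that, for every $\phi$,
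\begin{equation}\label{e:expansion}
\partial_\theta\E\phi(\y)=\sum_{1\le|A|<k}\sum_ac_{A,a}\,\E D_{A,a}\phi(\y)+\sum_{|A|=k}\sum_a\E\big[F_{A,a}\,D_{A,a}\phi(\y)\big].
\end{equation}
For every $t\in[T]$,
\[
\sum_{A\ni t,\,|A|=k}\ \sum_a\|F_{A,a}\|_\infty\le C,\qquad
\sum_{A\ni t,\,|A|<k}\ \sum_a|c_{A,a}|\le\Delta(\theta).
\]
The constant $C$ and the function $\Delta$ depend only on the model, $K$ and $k$. Moreover, $\Delta$ is continuous on $K$ and vanishes wherever $k(\theta)\ge k$.
\end{lemma}

Lemma \ref{l:expansion} is a statement about the process alone. Privacy enters in the next step.

\begin{proposition}[Information bound]\label{p:hmm}
In the setting of Lemma \ref{l:expansion}, suppose (A1) holds with $\eps\le1$. At every $\theta\in K$ there is a representer with
\[
\E S^2\le CT\big(\eps^k+\eps\Delta(\theta)\big)^2 .
\]
\end{proposition}

The bound is attained by randomized response, in which each person reports either their own symbol or a uniformly random one.

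\begin{theorem}\label{thm:hmm}
Suppose (A2) holds and $k=k(\theta_0)<\infty$. The following statements hold for all $T\ge T_0$ and $0<\eps\le1$, where $T_0$ and the implied constants depend only on the model and $\theta_0$.
\begin{enumerate}
\item[(i)] With the supremum taken over all protocols satisfying (A1),
\[
\sup I_Z(\theta_0)\asymp T\eps^{2k}.
\]
\item[(ii)] There is $\delta_\eps>0$, not depending on $T$, such that for $0<\delta\le\delta_\eps$,
\[
\inf\ \sup_{|\theta-\theta_0|\le\delta}\E_\theta(\widehat\theta-\theta)^2\asymp\min\Big\{\delta^2,\frac1{T\eps^{2k}}\Big\}.
\]
The infimum is over all protocols satisfying (A1) and all estimators. If $k(\theta)=k$ near $\theta_0$, then $\delta_\eps$ can be chosen independently of $\eps$.
\end{enumerate}
Non-interactive randomized response attains both rates.
\end{theorem}

The rate $1/(T\eps^2)$ of independent data thus survives exactly when the parameter moves the marginal law. The rate is $1/(T\eps^6)$ in Example \ref{ex:regime}, and Example \ref{ex:all} shows that no fixed power of $\eps$ is valid for all hidden Markov models.

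\subsection{Gaussian vector series}

For Gaussian data an exact second-order identity takes the place of Lemma \ref{l:expansion}, and the constants become universal. We allow every $\eps>0$ and put
\[
\kappa=\min\{\eps^2,\eps,n\}.
\]

\begin{proposition}\label{p:gauss}
Suppose (A3) holds and $1\le p<T$. Take $(\Gamma_1,\dots,\Gamma_p)$ as the parameter, with the other nonnegative lags fixed. There is a representer with $\E|S|^2$ at most
\begin{enumerate}
\item[(a)] $16\,pTn^2$, for any mechanism;
\item[(b)] $768\,pT\kappa^2$, under (A1);
\item[(c)] $CT\eps^2\{T+pn+p\log(2p)\}$, under (A4), where $C$ is universal.
\end{enumerate}
\end{proposition}

Consider the minimax risk
\[
\inf\ \sup\ \E\sum_{h=1}^p|\widehat\Gamma_h-\Gamma_h|^2,
\]
where the supremum is over all processes satisfying (A3) and the infimum is over mechanisms and estimators. Denote it by $R_{\rm loc}$ when the mechanism must satisfy (A1), and by $R_{\rm cen}$ when it must satisfy (A4).

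\begin{theorem}\label{thm:gauss}
For all $n\ge1$, $1\le p\le T/2$ and $\eps>0$,
\[
R_{\rm loc}\asymp\min\Big\{n,\ \frac{pn^4}{T\kappa^2}\Big\},
\]
and a non-interactive protocol attains this rate. If also $p\log(2p)\le T$, then
\[
R_{\rm cen}\asymp\min\Big\{n,\ \frac{pn^2}T+\frac{p^2n^4}{T^2\eps^2}\Big\}.
\]
The implied constants are universal. The same rates hold if the loss includes the lag $h=0$.
\end{theorem}

Take $n=p=1$ and $\eps=T^{-1/8}$. Every local protocol then has risk at least $cT^{-1/2}$ for $\Gamma_1$, whereas $1/(T\eps^2)=T^{-3/4}$. In this case the lower bound uses only moving averages of order one.

For $s>0$, let $\mathcal W_s$ be the class of processes satisfying (A3) and $\sum_{h\in\Z}|h|^{2s}|\Gamma_h|^2\le n$. We measure the error per component, using the loss $(2\pi n)^{-1}\int_{-\pi}^\pi|\widehat f-f|^2\,d\omega$.

\begin{corollary}\label{cor:spec}
For $T\ge T_0(s)$, up to constants depending only on $s$, the minimax risk over $\mathcal W_s$ is
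\[
\min\Big\{1,\Big(\frac{n^3}{T\kappa^2}\Big)^{\frac{2s}{2s+1}}\Big\}\quad\text{under (A1)},
\]
and
\[
\min\Big\{1,\Big(\frac nT\Big)^{\frac{2s}{2s+1}}+\Big(\frac{n^3}{T^2\eps^2}\Big)^{\frac s{s+1}}\Big\}\quad\text{under (A4)}.
\]
\end{corollary}

For $\eps\le1$, consistent local estimation is therefore possible exactly when $T\eps^4/n^3\to\infty$. With a trusted curator the condition is $T\eps/n^{3/2}\to\infty$.

\section{Discussion}\label{S:discussion}

In the models studied here, local privacy costs a factor $\eps^2$ for each person whose record is needed to detect a change in the parameter. Interaction cannot recover any of these factors. The reason is that the transcript multiplies the likelihood by one nearly constant function per person, whatever the order of the conversation.

The Gaussian rates also separate two kinds of dimension. The number of lags enters the local risk linearly, as it does without privacy, because one published bit can be paired with bits at all other dates. The dimension of each record enters through $n^4$ instead of $n^2$.

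The results have limits. Theorem \ref{thm:hmm} needs a finite state space and positive transitions, and we do not track how its constants depend on the model. The lower bound for a trusted curator also applies to pure $\eps$-differential privacy, but our matching mechanism satisfies only (A4). We do not determine exact constants, or rates under sparsity, where interaction may be useful.

\appendix
\numberwithin{equation}{section}

\section{Proof of main results}\label{A:main}

\subsection{Proof of Lemma \ref{l:expansion}}

The stationary law of $(x_1,\dots,x_r)$ is positive. It solves a nonsingular linear system, so it is continuously differentiable in $\theta$. The score of $\x$ is therefore $\sum_{j=r}^TF_j$, where $F_r$ comes from the initial law and $F_j$, $j>r$, from the transition into date $j$. Each $F_j$ is centered, is bounded uniformly over $K$, and depends on an interval $J_j\ni j$ of at most $r+1$ dates. Thus
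\[
\partial_\theta\E\phi=\sum_j\Cov(F_j,\phi).
\]

Apply Lemma \ref{l:cov} to each covariance. Split each resulting term as
\[
\E[F\,D_{t,a}\phi]=\E F\;\E D_{t,a}\phi+\Cov(F,D_{t,a}\phi),
\]
and apply Lemma \ref{l:cov} to the new covariance. Continue until $k$ differences have been taken. At stage $m$ the terms are indexed by $j$ and a sequence $\tau=(t_1,a_1,\dots,t_m,a_m)$. The coefficient $F_{j,\tau}$ depends on an interval $J_{j,\tau}$ containing $j,t_1,\dots,t_m$. Applying \eqref{e:sum} $m$ times gives
\[
\sum_\tau\|F_{j,\tau}\|_\infty|J_{j,\tau}|^3\le C_m\|F_j\|_\infty|J_j|^{3+m}\le C.
\]

Sequences with a repeated date contribute zero. Let $F_{A,a}$ be the sum of the $F_{j,\tau}$ over $j$ and over the orderings $\tau$ of $(A,a)$. With $c_{A,a}=\E F_{A,a}$ for $|A|<k$, we obtain \eqref{e:expansion}. If $\tau$ is an ordering of $(A,a)$ and $t\in A$, then $|J_{j,\tau}|$ is at least $1+|j-t|$ and at least $1+\diam A$. Hence
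\begin{equation}\label{e:diam}
\sum_{A\ni t,\,|A|\le k}\ \sum_a(1+\diam A)\|F_{A,a}\|_\infty\le\sum_j\frac C{(1+|j-t|)^2}\le C.
\end{equation}

It remains to identify the numbers $c_{A,a}$. Let $1\le|A|<k$ and $\phi=\mathbf 1(y_A=a)$, where no $a_t$ equals $o$. Then $D_{B,b}\phi=0$ unless $B\subset A$ and $b=a_B$, in which case it is $\mathbf 1(y_{A\setminus B}=a_{A\setminus B})$. So \eqref{e:expansion} reads
\[
\partial_\theta\Pr(y_A=a)=c_{A,a}+\sum_{\emptyset\ne B\subsetneq A}c_{B,a_B}\Pr(y_{A\setminus B}=a_{A\setminus B}).
\]
By induction on $|A|$, the number $c_{A,a}$ is independent of $T$, invariant under shifts, continuous in $\theta$, and zero when $k(\theta)\ge k$. Define
\[
\Delta(\theta)=\sum_{0\in A\subset\Z,\ |A|<k}\ \sum_a|c_{A,a}|.
\]
Letting $T\to\infty$ in \eqref{e:diam} with $t=\lfloor T/2\rfloor$ shows that sets of diameter at least $L$ contribute at most $C/L$. The series converges uniformly on $K$, so $\Delta$ is continuous.\qed

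\subsection{Proof of Proposition \ref{p:hmm}}

Put
\[
L_{A,a}=\prod_{t\in A}\frac{q_t(Z,a_t)-q_t(Z,o)}{q_t(Z,y_t)}.
\]
By (A1), $|L_{A,a}|\le(e^\eps-1)^{|A|}\le(2\eps)^{|A|}$. For bounded $\psi$, let $\phi(\y)=\E[\psi(Z)\mid\y]$. The product form of the density gives
\begin{equation}\label{e:L}
\E[\psi(Z)L_{A,a}\mid\x]=D_{A,a}\phi(\y).
\end{equation}
Let $M_A=\sum_ac_{A,a}L_{A,a}$ for $1\le|A|<k$, and $M_A=\sum_aF_{A,a}L_{A,a}$ for $|A|=k$. By \eqref{e:expansion} and \eqref{e:L}, $S=\sum_AM_A$ is a representer.

If $A$ and $B$ are disjoint, then $L_{A,a}L_{B,b}=L_{A\cup B,(a,b)}$. This has conditional mean zero given $\x$, by \eqref{e:L} with $\psi=1$. Hence $\E M_AM_B=0$, and Lemma \ref{l:expansion} gives
\[
\E S^2\le\sum_{A\cap B\ne\emptyset}\E|M_AM_B|\le\sum_{t=1}^T\E\Big(\sum_{A\ni t}|M_A|\Big)^2\le CT\big(\eps^k+\eps\Delta(\theta)\big)^2.
\]
\qed

\subsection{Proof of Theorem \ref{thm:hmm}}

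Let $K$ be a compact neighborhood of $\theta_0$. Since $\Delta(\theta_0)=0$, Proposition \ref{p:hmm} gives the upper bound in (i). Choose $\delta_\eps$ so that $|\theta-\theta_0|\le\delta_\eps$ implies $\theta\in K$ and $\Delta(\theta)\le\eps^{k-1}$. If $k(\theta)=k$ near $\theta_0$, then $\Delta$ vanishes there and this choice need not depend on $\eps$. Apply Lemma \ref{l:vt} with a prior whose square root is a tent function on $[\theta_0-\delta,\theta_0+\delta]$. The risk is at least $c/(T\eps^{2k}+\delta^{-2})$, which is the lower bound in (ii).

For the converse bounds, let $N=|\Y|$ and $\eta=(e^\eps-1)/(e^\eps-1+N)\asymp\eps$. Person $t$ publishes $Z_t=y_t$ with probability $\eta$, and a uniform symbol otherwise. This satisfies (A1). The variable
\[
U_t(b)=\eta^{-1}\{\mathbf 1(Z_t=b)-(1-\eta)/N\}
\]
has conditional mean $\mathbf 1(y_t=b)$ and is bounded by $1/\eta$.

Choose $A$ and $a\in\Y^A$ with $|A|=k$ so that $\mu(\theta)=\Pr_\theta(y_A=a)$ has a nonzero derivative at $\theta_0$. Let $\widehat\mu$ be the average of $\prod_{t\in A}U_{j+t}(a_t)$ over all $j$ with $j+A\subset[T]$. It is unbiased, and for $T\ge T_0$ it has at least $T/2$ terms. Each translate of $A$ meets at most $k^2$ translates, so
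\[
\Var(\widehat\mu\mid\y)\le2k^2\eta^{-2k}/T.
\]
Also $\Var(\E[\widehat\mu\mid\y])\le C/T$, because covariances decay geometrically by Lemma \ref{l:mix}. Thus $\Var(\widehat\mu)\le C/(T\eps^{2k})$ on $K$. The Cram\'er--Rao inequality gives the lower bound in (i).

Finally, restrict $\delta_\eps$ to a fixed neighborhood on which $|\partial_\theta\mu|\ge c$. Project $\widehat\mu$ onto $\mu([\theta_0-\delta,\theta_0+\delta])$ and apply $\mu^{-1}$. The risk of this estimator is at most $\min\{4\delta^2,C/(T\eps^{2k})\}$.\qed

\subsection{Proof of Proposition \ref{p:gauss}}

By (A3), the covariance matrix $\Sigma$ of $\y$ has eigenvalues in $[1/2,2]$. Write
\begin{equation}\label{e:split}
\y=v+w/2,\qquad v\sim N(0,\Sigma-I/4),\qquad w\sim N(0,I),
\end{equation}
with $v$ and $w$ independent. Put $\tilde v=(\Sigma-I/4)^{-1}v$, whose covariance is at most $4I$.

Plackett's identity states that the derivative of a Gaussian density in the covariance between two distinct coordinates equals its mixed partial derivative in those coordinates. The density of $\y$ is the convolution of the densities of $v$ and $w/2$. We may put both partial derivatives on the second factor, or one on each factor. For bounded measurable $\phi$ and $1\le h\le p$, this gives
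\begin{equation}\label{e:plackett}
\nabla_{\Gamma_h}\E\phi(\y)=4\,\E\Big[\phi(\y)\sum_{t>h}w_tw_{t-h}'\Big]=2\,\E\Big[\phi(\y)\sum_{t>h}w_t\tilde v_{t-h}'\Big].
\end{equation}
We use it with $\phi(\y)=\E[\psi(Z)\mid\y]$, and write $S=(S_1,\dots,S_p)$.

\medskip\noindent\textbf{a) Any mechanism.}
Take $S_h=4\sum_{t>h}w_tw_{t-h}'$. The summands are martingale differences, so $\E|S_h|^2\le16Tn^2$.

\medskip\noindent\textbf{b) Local protocols.}
Let $m_t=\E[w_t\mid v,Z]$. Let $\ell_t$ be the conditional density of $w_t$ given $(v,Z)$, relative to the standard Gaussian law $\gamma$. The variational formula for relative entropy and the Cauchy--Schwarz inequality, each applied to a linear function, give
\begin{equation}\label{e:mean}
|m_t|^2\le2\int\ell_t\log\ell_t\,d\gamma,\qquad |m_t|^2\le\int(\ell_t-1)^2\,d\gamma .
\end{equation}
Under (A1), the $w_t$ are independent given $(v,Z)$, and $\ell_t(\cdot)$ is proportional to $q_t(Z,v_t+\cdot/2)$. Hence $e^{-\eps}\le\ell_t\le e^\eps$, and \eqref{e:mean} yields $|m_t|^2\le4\min\{\eps^2,\eps\}$.

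Conditioning the representer in a) on $(v,Z)$ gives the representer $S_h=4\sum_{t>h}m_tm_{t-h}'$. We have
\[
\E|S_h|^2=16\sum_{t,j>h}\E\big[(m_t'm_j)(m_{t-h}'m_{j-h})\big].
\]
Unless $j\in\{t-h,t,t+h\}$, the four dates are distinct. By conditional independence the summand then equals $\E[(w_t'w_j)(w_{t-h}'w_{j-h})]=0$. Therefore $\E|S_h|^2\le768\,T\min\{\eps^2,\eps\}^2$. When $\kappa=n$, use a) instead.

\medskip\noindent\textbf{c) A trusted curator.}
Define $m_t$ as above. The second identity in \eqref{e:plackett} gives the representer $S_h=2\sum_{t>h}m_t\tilde v_{t-h}'$. Letting $\alpha\downarrow1$ in (A4) bounds by $\eps^2/2$ the relative entropy between the laws of $Z$ for data sets that differ at one date.

Fix $v$. Since the $w_j$ are independent, the mutual information between $w_t$ and $Z$ is at most their conditional mutual information given $(w_j)_{j\ne t}$. By convexity of relative entropy, the latter is at most $\eps^2/2$. The first inequality in \eqref{e:mean} now gives $\E[|m_t|^2\mid v]\le\eps^2$.

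Let $V$ be the $T\times np$ matrix with rows $(\tilde v_{t-1}',\dots,\tilde v_{t-p}')$, where $\tilde v_j=0$ for $j\le0$. Then $|S|^2\le4\|V\|^2\sum_t|m_t|^2$. As $V$ is a function of $v$, we get $\E|S|^2\le4T\eps^2\,\E\|V\|^2$. Lemma \ref{l:lag} completes the proof.\qed

\subsection{Proof of Theorem \ref{thm:gauss}}

Write $\rho_p=pn^4/(T\kappa^2)$ under (A1), and $\rho_p=pn^2/T+p^2n^4/(T\eps)^2$ under (A4).

\medskip\noindent\textbf{Lower bounds.}
Let $0<u\le1$, and take the weights $\lambda_h$ and the prior of Lemma \ref{l:prior}. Let $\mathcal I$ be the smallest applicable bound in Proposition \ref{p:gauss}. Then $(\lambda_hS_h)_{h\le p}$ is a representer for $\theta$, with second moment at most $\mathcal I$. By Lemma \ref{l:vt}, the Bayes risk for $(\Gamma_1,\dots,\Gamma_p)$ is at least
\begin{equation}\label{e:bayes}
\frac{(pn^2/2)^2}{\mathcal I+Cp^2n^3u^{-2}}\ge c\min\Big\{nu^2,\frac{p^2n^4}{\mathcal I}\Big\}\ge c\min\{nu^2,\rho_p\}.
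\end{equation}
Under (A1) the last step is part (b) of the proposition. Under (A4), if $pn\le T$, parts (a) and (c) give $\mathcal I\le C\min\{pTn^2,T^2\eps^2\}$. If $pn>T$, part (a) gives $p^2n^4/\mathcal I\ge n/16$. Taking $u=1$ proves both lower bounds.

\medskip\noindent\textbf{Reduction to signs.}
The zero estimator has risk at most $4n$, by Parseval's identity. It remains to attain $C\rho_p$. For $0\le h\le p$, define
\[
\bar\tau_{hij}=\frac1{T-h}\sum_{t>h}\sgn(y_{t,i})\sgn(y_{t-h,j}),
\]
except that $\bar\tau_{0ii}=T^{-1}\sum_t\sgn(|y_{t,i}|-1)$. Let $\sigma_i^2=\Gamma_{0,ii}\in[1/2,2]$, and let $\Phi$ be the standard normal distribution function. The respective means are
\[
\tau_{hij}=\frac2\pi\arcsin\frac{\Gamma_{h,ij}}{\sigma_i\sigma_j},\qquad \tau_{0ii}=3-4\Phi(1/\sigma_i).
\]
So each entry of $\Gamma_h$ is a Lipschitz function of at most three of these means, with a universal constant. After projecting estimates onto the ranges of the means, it suffices to estimate each $\tau_{hij}$ with mean squared error $C\rho_p/(pn^2)$.

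Each $\bar\tau_{hij}$ depends on at most $2T$ scalar coordinates, and moves by at most $8/T$ when one $y_t$ is changed. Lemma \ref{l:var} gives $\Var(\bar\tau_{hij})\le C/T$.

\medskip\noindent\textbf{The central mechanism.}
There are $d=(p+1)n^2$ statistics. Add independent $N(0,64d/(T\eps)^2)$ noise to each. This satisfies (A4), and each mean squared error is at most $C/T+Cpn^2/(T\eps)^2$, as required.

\medskip\noindent\textbf{The local protocol.}
Let $b=\min\{n,\max(2,\lceil\eps\rceil)\}$ and $\eta=\tanh(\eps/(4b))$, so that $b\eta^2\asymp\kappa$. Each person selects a uniformly random set of $b$ coordinates and publishes it. For each selected $i$, the person also publishes $\sgn(y_{t,i})$ and $\sgn(|y_{t,i}|-1)$, each multiplied by an independent random sign of mean $\eta$. Each of these $2b$ bits has likelihood ratio at most $(1+\eta)/(1-\eta)=e^{\eps/(2b)}$. Thus (A1) holds.

Denote the two published bits by $U_{t,i}$ and $W_{t,i}$, and set both to zero if $i$ was not selected. Define
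\[
\widehat\tau_{hij}=\frac1{(T-h)\nu_h\eta^2}\sum_{t>h}U_{t,i}U_{t-h,j},\qquad
\widehat\tau_{0ii}=\frac n{Tb\eta}\sum_tW_{t,i},
\]
where the first formula is used unless $h=0$ and $i=j$. Here $\nu_h$ is the probability that both coordinates are selected. It equals $b^2/n^2$ for $h\ge1$, and it is at least $b^2/(2n^2)$ for $h=0$ and $i\ne j$.

Given $\y$, the estimate $\widehat\tau_{hij}$ has mean $\bar\tau_{hij}$. In the first sum, each term has second moment $\nu_h$ and is independent of all but at most two others. The conditional variances of the two estimates are therefore at most $6/(T\nu_h\eta^4)$ and $n/(Tb\eta^2)$. Since $\kappa\le n$, both of these and $1/T$ are at most $Cn^2/(T\kappa^2)$, as required.\qed

\subsection{Proof of Corollary \ref{cor:spec}}

By Parseval's identity, the loss is $n^{-1}\sum_{h\in\Z}|\widehat\Gamma_h-\Gamma_h|^2$. Regard $\rho_p$ as an increasing function of a real $p>0$, and let $p_*$ solve $\rho_p=np^{-2s}$. In each model the asserted rate has the order of $\min\{1,p_*^{-2s}\}$. Since $\rho_p\ge pn^2/T$, we have $p_*\le T^{1/(2s+1)}$. Thus $p=\lceil p_*\rceil$ meets the conditions of Theorem \ref{thm:gauss} when $T\ge T_0(s)$.

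With $u=p^{-s}$, the prior of Lemma \ref{l:prior} is supported in $\mathcal W_s$, because $\sum_h|h|^{2s}|\Gamma_h|^2\le p^{2s}nu^2/4$. By \eqref{e:bayes}, the risk is at least $cp^{-2s}$.

If $p_*<1$, the zero estimator has risk at most $4$. Otherwise estimate the lags $|h|\le p$ as in Theorem \ref{thm:gauss}, using $\Gamma_{-h}=\Gamma_h'$, and set the others to zero. The risk is at most $C\rho_p/n+p^{-2s}\le Cp_*^{-2s}$.\qed

\section{Auxiliary Lemmata}\label{A:aux}

\subsection{Properties of $x_t$}

Here (A2) holds, $T>r$, and constants are uniform over $\theta$ in a compact set. Complements are taken in $[T]$. For an interval $J\subset[T]$, let $J^m$ be the set of dates in $[T]$ within distance $m$ of $J$.

\begin{lemma}\label{l:mix}
There are $c_0,\varrho\in(0,1)$ with the following properties.
\begin{enumerate}
\item[(a)] For every interval $I$, $\Pr(x_I\mid x_{I^c})$ depends only on $x_{I^r}$ and is at least $c_0\Pr(x_I)$.
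\item[(b)] If $F$ is a function of $x_J$ and $I\supset J^m$, then $|\E[F\mid x_{I^c}]-\E F|\le C\varrho^m\|F\|_\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
The probability of $\x$ is a product of factors in $[c,1]$, each depending on at most $r+1$ consecutive dates. Factors that do not involve $I$ cancel in the conditional probability, which proves the first claim. At most $2r+2$ factors involve both $I$ and $I^c$. So the conditional laws for any two values of $x_{I^c}$ have ratio at least $c_0=c^{4r+4}$. Averaging over one of the two values proves (a).

Let $G_m=\E[F\mid x_{(J^m)^c}]$. By (a), it is a function of $x_{J^{m+r}}$. Also $G_{m+r}=\E[G_m\mid x_{(J^{m+r})^c}]$. The conditional laws in this expectation share a common component of mass $c_0$. Hence the oscillation of $G_{m+r}$ is at most $1-c_0$ times that of $G_m$. Since $\E[F\mid x_{I^c}]$ and $\E F$ are both averages of $G_m$, (b) follows.
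\end{proof}

\begin{lemma}[Covariance representation]\label{l:cov}
Let $F$ be a function of $x_J$, where $J$ is a nonempty interval. There are intervals $J_t\supset J\cup\{t\}$ and functions $F_{t,a}$ of $x_{J_t}$ such that, for all $\phi:\Y^T\to\R$,
\[
\Cov(F,\phi(\y))=\sum_{t=1}^T\sum_{a\ne o}\E[F_{t,a}D_{t,a}\phi(\y)].
\]
For every integer $l\ge0$,
\begin{equation}\label{e:sum}
\sum_{t,a}\|F_{t,a}\|_\infty|J_t|^l\le C_l\|F\|_\infty|J|^{l+1}.
\end{equation}
\end{lemma}

\begin{proof}
Regard functions of $\y$ as functions of $\x$ through $g$. Let $\x^*$ be an independent copy of $\x$, and let $\bar F=F-\E F$. Then
\[
\Cov(F,\phi)=\E\big[\bar F(\x)\{\phi(\x)-\phi(\x^*)\}\big].
\]
Pass from $\x$ to $\x^*$ one date at a time. Replace the dates of $J$ from left to right, and then the others in order of increasing distance from $J$. The set $I$ of dates replaced before a given date $t$ is an interval, possibly empty. Let $\xi$ equal $\x^*$ on $I$ and $\x$ elsewhere. The term of the telescoping sum that belongs to $t$ is
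\[
\sum_{a\ne o}\E\big[\bar F(\x)\{\mathbf 1(g(\xi_t)=a)-\mathbf 1(g(x_t^*)=a)\}D_{t,a}\phi(\xi)\big].
\]

Given $\xi$, the two copies are still independent. The law of $\xi$ has density $\Pr(x_I)/\Pr(x_I\mid x_{I^c})$ with respect to the law of $\x$. Conditioning on $\xi$ and changing measure, we find that the term equals $\sum_{a\ne o}\E[F_{t,a}D_{t,a}\phi]$, where
\[
F_{t,a}=\frac{\Pr(x_I)}{\Pr(x_I\mid x_{I^c})}\;\E[\bar F\mid x_{I^c}]\;\big\{\mathbf 1(y_t=a)-\Pr(y_t=a\mid x_I)\big\}.
\]

Let $d$ be the distance from $t$ to $J$. Then $I\subset J^d$, and $I\supset J^{d-1}$ when $d\ge1$. By Lemma \ref{l:mix}, $F_{t,a}$ depends only on the dates in $J_t=J^{d+r}$, and $\|F_{t,a}\|_\infty\le C\varrho^d\|F\|_\infty$. There are $|J|$ dates with $d=0$ and at most two with each $d\ge1$. Since $|J_t|\le(1+2d+2r)|J|$, summing over $d$ gives \eqref{e:sum}.
\end{proof}

\subsection{Bounds for Gaussian vectors}

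\begin{lemma}\label{l:var}
Let $\y\in\R^N$ be a centered Gaussian vector whose covariance has eigenvalues in $[1/2,2]$. If $G$ moves by at most $D$ when one coordinate is changed, then $\Var G(\y)\le9ND^2$.
\end{lemma}

\begin{proof}
Use the decomposition \eqref{e:split}. The Efron--Stein inequality gives $\Var(G\mid v)\le ND^2$. The partial derivatives of $v\mapsto\E[G\mid v]$ are $2\E[Gw_i\mid v]$, which are at most $2D$ in absolute value. By the Gaussian Poincar\'e inequality, this function has variance at most $8ND^2$.
\end{proof}

\begin{lemma}\label{l:lag}
Let the vectors $\tilde v_t\in\R^n$ be centered and jointly Gaussian, with joint covariance at most $4I$. The $T\times np$ matrix $V$ with rows $(\tilde v_{t-1}',\dots,\tilde v_{t-p}')$ satisfies
\[
\E\|V\|^2\le C\{T+pn+p\log(2p)\}.
\]
\end{lemma}

\begin{proof}
The squared norm is a convex function of $(\tilde v_t)$. After adding an independent centered Gaussian vector, we may assume that all $\tilde v_t$ are independent $N(0,4I_n)$.

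For $0\le j<N=\lceil T/p\rceil$, the rows $jp<t\le(j+1)p$ use only the window of dates $((j-1)p,(j+1)p]$. Let $d_j(l)\in\mathbb C^n$, $0\le l<2p$, be the unitary discrete Fourier transform of this window. For $a=(a_1,\dots,a_p)\in\R^{np}$, put $\widehat a(l)=\sum_ha_he^{-\ii\pi lh/p}$, so that $\sum_l|\widehat a(l)|^2=2p|a|^2$. On these rows, $Va$ agrees with the circular convolution of $a$ with the window. Therefore
\[
|Va|^2\le\sum_{j,l}|d_j(l)'\widehat a(l)|^2\le2p|a|^2\max_l\|G_l\|^2,
\]
where $G_l$ is the $N\times n$ matrix with rows $d_j(l)'$.

Split each $G_l$ into even and odd rows, and into real and imaginary parts. Each of the resulting $8p$ matrices has independent, identically distributed centered Gaussian entries of variance at most $4$. The norm of such a matrix exceeds $2(\sqrt N+\sqrt n+z)$ with probability at most $e^{-z^2/2}$ \citep{DS2001}. A union bound gives $\E\max_l\|G_l\|^2\le C\{N+n+\log(2p)\}$.
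\end{proof}

\subsection{The van Trees inequality and a prior}

Call a probability density $\Pi$ regular if $\sqrt\Pi$ is Lipschitz and has compact support. Put $\mathcal J(\Pi)=4\int|\nabla\sqrt\Pi|^2$. The next lemma is a form of the van Trees inequality.

\begin{lemma}\label{l:vt}
Let $\Pi$ be regular. Suppose that $\theta\mapsto\E_\theta\psi(Z)$ is continuously differentiable near the support of $\Pi$ for every bounded $\psi$, and that at each point of the support there is a representer with $\E|S|^2\le\mathcal I$. Then, for every diagonal matrix $\Lambda$ and every estimator $\widehat g$,
\[
\int\E_\theta|\widehat g-\Lambda\theta|^2\,\Pi(\theta)\,d\theta\ge\frac{(\tr\Lambda)^2}{\mathcal I+\mathcal J(\Pi)}.
\]
\end{lemma}

\begin{proof}
After projecting onto a large ball, we may assume that $\widehat g$ is bounded. Taking $\psi=1$ shows that $\E_\theta S=0$. The divergence of $\Pi(\theta)(\E_\theta\widehat g-\Lambda\theta)$ integrates to zero, so
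\[
\tr\Lambda=\int\E_\theta\big[(\widehat g-\Lambda\theta)'(S+\nabla\log\Pi)\big]\,\Pi(\theta)\,d\theta .
\]
Apply the Cauchy--Schwarz inequality. The cross term vanishes because $\E_\theta S=0$.
\end{proof}

\begin{lemma}\label{l:prior}
Let $n,p\ge1$ and $0<u\le1$. There are weights $\lambda_1,\dots,\lambda_p\in[0,1]$ with $\sum_h\lambda_h\ge p/2$, and a regular density $\Pi$ for $\theta=(\theta_1,\dots,\theta_p)\in(\R^{n\times n})^p$ with $\mathcal J(\Pi)\le Cp^2n^3u^{-2}$, such that the following holds. On the support of $\Pi$, the autocovariances
\[
\Gamma_0=I,\qquad\Gamma_h=\lambda_h\theta_h\quad(1\le h\le p),\qquad\Gamma_h=0\quad(h>p)
\]
define a spectral density with $\sup_\omega\|f(\omega)-I\|\le u/2$.
\end{lemma}

\begin{proof}
Let $\varphi$ be the standard Gaussian density on $\R^{n\times n}$. Let $\zeta$ equal one on $[0,4\sqrt n]$, zero beyond $5\sqrt n$, and be linear in between. Let $\Pi_0(M)$ be proportional to $\zeta(\|M\|)^2\varphi(M)$. Under $\varphi$ we have $\E\|M\|\le2\sqrt n$, so the normalizing constant is at least $1/2$. The operator norm is $1$-Lipschitz in the Frobenius norm, whence
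\[
\mathcal J(\Pi_0)\le8\,(2/n+n^2/2)\le20n^2 .
\]
Draw $M_0,\dots,M_{p-1}$ independently from $\Pi_0$. With $\omega_l=2\pi l/p$ and $\beta=u/(20\sqrt{2pn})$, set
\[
\theta_h=\frac\beta{\sqrt p}\sum_{l=0}^{p-1}\{\cos(h\omega_l)+\sin(h\omega_l)\}M_l,\qquad1\le h\le p .
\]
This map is $\beta$ times an orthogonal transformation, the discrete Hartley transform. So the density $\Pi$ of $\theta$ is regular, and $\mathcal J(\Pi)\le20pn^2\beta^{-2}$.

Let $m=\lceil p/2\rceil$ and $E(\omega)=\sum_{j=0}^{m-1}e^{-\ii j\omega}$. Define the weights by
\[
\sum_{h=1}^p\lambda_he^{-\ii h\omega}=e^{-\ii\omega}E(\omega)^2/m .
\]
They lie in $[0,1]$ and sum to $m$. Parseval's identity gives $\sum_l|E(\omega\pm\omega_l)|^2=pm$ for every $\omega$. Hence
\begin{align*}
\Big\|\sum_{h=1}^p\lambda_h\theta_he^{-\ii h\omega}\Big\|
&\le\frac\beta{m\sqrt{2p}}\sum_l\big\{|E(\omega-\omega_l)|^2+|E(\omega+\omega_l)|^2\big\}\|M_l\|\\
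&\le5\beta\sqrt{2pn}=u/4 .
\end{align*}
Finally, $f(\omega)-I$ is the sum of this matrix and its conjugate transpose.
\end{proof}

\end{document}
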